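# Constant Effects Are Least Favorable: The TSLS t-Ratio with Weak Instruments and Treatment Effect Heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first-stage F-statistic is the standard guard against weak instruments, but with several instruments the theory behind it assumes constant treatment effects. This paper shows that the assumption can be dropped once the standard error is made robust to heterogeneity. With one endogenous regressor and randomly assigned instruments, every heterogeneous-effects limit experiment can be coupled with a constant-effects experiment that has the same t-ratio and a weakly larger F-statistic. Every size guarantee for a rule that is monotone in F therefore extends to arbitrary heterogeneity. We also find a sharp reference distribution for the t-ratio, indexed by one observed parameter. It gives a closed-form test and an overidentified tF interval, both uniformly valid without a Bonferroni step or a sample split. With unrestricted covariance, heterogeneity is exactly equivalent to a change of covariance matrix. With two endogenous regressors, constant effects are no longer least favorable.

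## 1 Introduction

Suppose that a researcher with one endogenous regressor and $k\ge2$ possibly weak instruments wishes to test

$$
\mathcal H_0:\beta=\beta_0\quad\text{vs.}\quad\mathcal H_1:\beta\neq\beta_0,\qquad\qquad \beta\equiv\frac{\gamma'\Sigma_{ZZ}\delta}{\gamma'\Sigma_{ZZ}\gamma}. \tag{1}
$$

Here $\delta$ and $\gamma$ are the reduced-form and first-stage coefficients, $\Sigma_{ZZ}$ is the second-moment matrix of the instruments, and $\beta$ is the two-stage least squares (TSLS) estimand. The usual practice is to report a t-ratio and let the first-stage F-statistic decide how far it can be trusted. The theory for this practice (Staiger and Stock, 1997; Stock and Yogo, 2005; Lee et al., 2022) assumes $\delta=\beta\gamma$. With one instrument this is automatic. With several, it fails when they identify different local average treatment effects (Imbens and Angrist, 1994).

Vestre (2026) shows that, without this restriction, the Anderson–Rubin, Lagrange multiplier and conditional likelihood ratio tests are invalid for (1). Vestre (2026) and Ding and Yap (2026) respond with new statistics, calibrated in two steps. This leaves open the question that bears on existing practice. Does the F-statistic still say when the t-test is reliable, and how much larger must it be when effects are heterogeneous?

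We show that, in Vestre's model, **it need not be any larger**, provided the t-ratio uses the standard error of Lee (2018). The main result is a coupling. For every heterogeneous-effects limit experiment there is a constant-effects experiment, with the same estimand and error covariance, in which the t-ratio is the same and the F-statistic is at least as large, almost surely. Heterogeneity therefore cannot raise the size of any rule that rejects more readily when F is larger. Such rules include $F>10$ screening, the Stock–Yogo pretest and tF-type critical values. The result holds at every level and for every number of instruments.

To see why, rotate the instruments so that $\gamma$ loads only on the first of them and $\delta-\beta\gamma$ only on the second. This is possible because the definition of $\beta$ makes the two vectors orthogonal. After standardization, the robust t-ratio is unchanged if the two estimated coefficients of any one instrument are exchanged. Exchanging them for the second instrument turns heterogeneity into first-stage strength. We show that this change of distribution can be achieved using only exchanges that increase F.

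The same structure yields a simple test. Compare the t-ratio with the law of

$$
\zeta_1+\hat\lambda\|\zeta\|^2,\qquad \zeta\sim N(0,I_k), \tag{2}
$$

where $\hat\lambda$ is computed from the data and then treated as a constant. This test is uniformly valid, has no tuning parameter, and becomes the usual Wald test when instruments are strong. No continuous critical value function of $\hat\lambda$ can be smaller. Bounding $\hat\lambda$ gives an interval $\hat\beta\pm c^*(F)\,\mathrm{se}$ that is valid under arbitrary heterogeneity.

These procedures rely on a Kronecker covariance in the weak-instrument limit. Our assumptions imply that structure, but covariates or clustering can break it. For unrestricted covariance we prove that heterogeneity still costs nothing in size, because it is equivalent to a change of covariance matrix. We also show that a large F then fails to certify the t-test even under constant effects. In that setting a different procedure, such as those of Ding and Yap (2026), remains necessary.

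**Literature.** The closest paper is Vestre (2026), whose model we use. It derives the Kronecker limit and shows that the null law of the TSLS likelihood ratio (TLR) statistic depends on only two parameters. Our coupling adds the t-ratio and its joint behavior with F, which those two parameters do not determine. Vestre's test spends part of its level on a first step, following Berger and Boos (1994). So do the two score tests of Ding and Yap (2026), which allow general covariance. One of these splits the sample, and the other is conservative under strong instruments. Yap (2025) treats many weak instruments.

The paper also contributes to work on t-ratio inference. Lee et al. (2022) derive the tF procedure for one instrument, and Lee et al. (2023) give conditional Wald tests for overidentified models with constant effects. Calibrating at perfect endogeneity goes back to Stock and Yogo (2005) and Lee et al. (2022). The standard error we use is the TSLS case of the misspecification-robust variance of Hall and Inoue (2003). In asset pricing, Kan and Zhang (1999) show that conventional t-tests fail with useless factors in misspecified models, and Gospodinov, Kan and Robotti (2014) show that robust standard errors restore validity for such factors. Kleibergen and Zhan (2025) bound a score statistic for the continuous updating estimand by $\chi^2_1$. The two-sided bound in our Theorem RD reduces to theirs when endogeneity is zero.

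Three tools in the proofs are borrowed: the conditioning argument of Moreira (2003), two-point rearrangement (Baernstein and Taylor, 1976), and the Bessel ratio bounds of Amos (1974).

**Roadmap.** Section 2 sets up the model. Section 3 proves that constant effects are least favorable. Section 4 constructs the test and the interval and establishes uniform validity. Section 5 treats general covariance and two regressors. Section 6 concludes.

## 2 Set-up and Notation

**Fundamentals.** We observe $n$ independent draws of $(Y_i,D_i,Z_i)$ from a distribution $P$ in a class $\mathcal P$. The number of instruments $k\ge2$ is fixed, and all observed variables have mean zero. The causal model and the linear projections are

$$
Y_i=\beta_iD_i+U_i,\quad D_i=D_i(Z_i),\qquad\quad Y_i=\delta'Z_i+W_i,\quad D_i=\gamma'Z_i+V_i .
$$

The estimand and all statistics are invariant to nonsingular linear recoding of $Z_i$, so we normalize $\Sigma_{ZZ}=I_k$. The researcher need not know this normalization.

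**Assumption IVX (Relevance and Exogeneity).** *For each $P\in\mathcal P$, $\gamma\ne0$ and $(\beta_i,U_i,D_i(\cdot))$ is independent of $Z_i$.*

**Assumption IVW (Uniform Weakness).** *Let $Z_i^\circ$ be a copy of $Z_i$, independent of everything else. Along any sequence in $\mathcal P$ with $\gamma\to0$, we have $D_i(Z_i)-D_i(Z_i^\circ)\to_p0$.*

**Assumption MOM (Moments).** *The laws of $\beta_i$ are uniformly tight over $\mathcal P$. For some $C,\epsilon>0$ and all $P\in\mathcal P$,*

$$
E\|(Y_i,D_i,Z_i')\|^{4+\epsilon}\le C,\qquad E\big[\operatorname{Var}((Y_i,D_i)'\mid Z_i)\otimes Z_iZ_i'\big]\succeq C^{-1}I_{2k}.
$$

The first two assumptions are versions of those in Vestre (2026), with IVW imposed at every rate of decay. It holds, for instance, for a binary treatment under monotonicity when the instruments are a full set of group indicators. In that case $P(D_i(Z_i)\ne D_i(Z_i^\circ))\le\sqrt2\|\gamma\|$.

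**Observed moments.** Let $\hat\delta,\hat\gamma$ be the least squares estimators, $\hat\Sigma_{ZZ}$ the sample Gram matrix, and $\hat\beta$ the TSLS estimator. Let $\hat\Omega$ be the sample second-moment matrix of the residuals $(\hat W_i,\hat V_i)$. Put

$$
\hat R^2=\sum_{i=1}^n\Big[(Z_i'\hat\gamma)(Y_i-\hat\beta D_i)+Z_i'(\hat\delta-\hat\beta\hat\gamma)\hat V_i\Big]^2,\qquad
\mathrm{se}=\frac{\hat R}{n\hat\gamma'\hat\Sigma_{ZZ}\hat\gamma}.
$$

This is the standard error of Lee (2018). The statistics of interest are

$$
t=\frac{\hat\beta-\beta_0}{\mathrm{se}},\qquad F=\frac{n\hat\gamma'\hat\Sigma_{ZZ}\hat\gamma}{k\hat\Omega_{22}},\qquad \hat\lambda=\frac{\hat\Omega_{12}-\beta_0\hat\Omega_{22}}{\hat R}. \tag{3}
$$

**The Gaussian experiment.** Except in Theorem UV, we work in the weak-instrument limit experiment. We absorb $\sqrt n$ into the coefficients and observe

$$
(\hat\delta,\hat\gamma)\sim N\big((\delta,\gamma),\Sigma\big),
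$$

with $\Sigma\succ0$ known. Then $\hat\beta=\hat\gamma'\hat\delta/\|\hat\gamma\|^2$ and $F=\hat\gamma'\Sigma_{\hat\gamma}^{-1}\hat\gamma/k$, where $\Sigma_{\hat\gamma}$ is the variance of $\hat\gamma$. The robust standard error is the delta-method one:

$$
\mathrm{se}=R/\|\hat\gamma\|^2,\qquad R^2=g'\Sigma g,\qquad g=(\hat\gamma,\ \hat\delta-2\hat\beta\hat\gamma).
$$

As in Vestre (2026), $k\hat S$ is the squared Mahalanobis norm of the data, and $k\,\mathrm{TLR}$ is their squared Mahalanobis distance to the cone $\{\gamma'(\delta-\beta_0\gamma)=0\}$.

We call the experiment *Kronecker* if $\Sigma=\Omega\otimes I_k$. This is the limit implied by our assumptions, and we maintain it through Section 4. In it, $\hat\lambda=(\Omega_{12}-\beta_0\Omega_{22})/R$. Define

$$
\sigma^2(b)=\Omega_{11}-2b\Omega_{12}+b^2\Omega_{22},\qquad \varrho(b)=\frac{\Omega_{12}-b\Omega_{22}}{\sigma(b)\sqrt{\Omega_{22}}},\qquad\varrho=\varrho(\beta_0).
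$$

The conventional standard error is $\mathrm{se}_c=\sigma(\hat\beta)/\|\hat\gamma\|$, with t-ratio $t_c$. The Sargan statistic is $J=\|\hat\delta-\hat\beta\hat\gamma\|^2/\sigma^2(\hat\beta)$.

**Canonical representation.** Standardize the data as

$$
x=\frac{\hat\gamma}{\sqrt{\Omega_{22}}},\qquad y=\frac{\hat\delta-\beta_0\hat\gamma}{\sigma(\beta_0)},\qquad r^2=\|x\|^2+\|y\|^2-2\varrho\,x'y .
$$

**Lemma CF (Canonical Form).** *In the Kronecker experiment:*

1. *$t=x'y/r$, $\ \hat\lambda=\varrho/r$, $\ kF=\|x\|^2$, and $k\hat S=r^2/(1-\varrho^2)$.*
2. *$\mathrm{se}^2=\mathrm{se}_c^2\,\big(1+J/(kF)\big)$ and $\hat\lambda=\varrho(\hat\beta)/\sqrt{kF+J}+t/(kF)$.*
3. *Under $\mathcal H_0$, after a rotation of the instruments, the pairs $(x_j,y_j)$ are independent and normal with unit variances and correlation $\varrho$. Their means are $Ex=\mu e_1$ and $Ey=\eta e_2$, where*

$$
\mu^2=\|\gamma\|^2/\Omega_{22},\qquad \eta^2=\|\delta-\beta\gamma\|^2/\sigma^2(\beta).
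$$

*Proof.* See Appendix A.1.

Thus $\mu^2$ is the concentration parameter, $\eta$ measures heterogeneity, and $\varrho$ measures endogeneity. Write $P_{\mu,\eta,\varrho}$ for the null law. Constant effects correspond to $\eta=0$. The *size* of a test is its supremal rejection probability over $\mu>0$, $\eta\ge0$ and $|\varrho|<1$.

## 3 On the Validity of Rules Based on the F-Statistic

Throughout, $c:(0,\infty)\to[0,\infty]$ denotes a nonincreasing critical value function. For example, screening on $F>10$ sets $c=1.96$ above 10 and $c=\infty$ otherwise. With the conventional standard error, no such rule survives heterogeneity.

**Lemma CSE (Conventional Standard Errors).** *Fix $\mu$ and $\varrho$. As $\eta\to\infty$, $t_c^2-kF\to_p0$. Hence the rule $|t_c|>c(F)$ has size one unless $c\equiv\infty$.*

*Proof.* See Appendix A.2.

The robust standard error was designed for strong instruments. Our main theorem shows that it removes the size cost of heterogeneity at every instrument strength.

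**Theorem LF (Constant Effects Are Least Favorable).** *Fix $k\ge2$ and $(\mu,\eta,\varrho)$, and let $\mu^*=\sqrt{\mu^2+\eta^2}$. One can construct $(x,y)\sim P_{\mu,\eta,\varrho}$ and $(x^*,y^*)\sim P_{\mu^*,0,\varrho}$ on a common probability space so that, almost surely,*

$$
t=t^*,\qquad \hat S=\hat S^*,\qquad \mathrm{TLR}=\mathrm{TLR}^*,\qquad F\le F^* .
$$

*Proof.* See Appendix A.3.

Heterogeneity thus acts on the t-ratio exactly as additional first-stage strength does, while the F-statistic gives no credit for it. Call a test *F-monotone* if it is a function $\varphi(t,\hat S,\mathrm{TLR},F;\varrho)\in[0,1]$ that is nondecreasing in $F$.

**Corollary TR (Transfer of Size Guarantees).** *For every F-monotone test, every $\varrho$ and every $\mu_0\ge0$,*

$$
\sup_{\mu>\mu_0,\ \eta\ge0}E_{\mu,\eta,\varrho}\,\varphi=\sup_{\mu>\mu_0}E_{\mu,0,\varrho}\,\varphi .
$$

*Moreover, for every nonincreasing $c$,*

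$$
P_{\mu,\eta,\varrho}\big(|t|>c(F)\big)\le P_{\mu^*,0,\varrho}\big(|t_c|>c(F)\big).
$$

*Proof.* Theorem LF gives $E_{\mu,\eta,\varrho}\varphi\le E_{\mu^*,0,\varrho}\varphi$, and $\mu^*\ge\mu$. The second claim also uses $|t|\le|t_c|$, from Lemma CF. ∎

A guarantee of the Stock–Yogo type says that the conventional t-test has size at most some tolerance whenever $\mu>\mu_0$. By the corollary, any such guarantee holds for the robust t-test under arbitrary heterogeneity, with the same $\mu_0$. The law of $F$ does not involve $\eta$, so the pretest is also unchanged.

The corollary further lets us compute the size of any rule based on $t$ and $F$ by a search over one scalar.

**Proposition ES (Exact Size).** *The size of the rule $|t|>c(F)$ equals $\sup_{\mu>0}\pi_c(\mu)$, where $\zeta\sim N(0,I_k)$ and*

$$
\pi_c(\mu)=P\Big(\big|\zeta_1+\|\zeta\|^2/\mu\big|>c\big(\|\mu e_1+\zeta\|^2/k\big)\Big).
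$$

*Proof.* See Appendix A.4.

## 4 Valid Inference on the TSLS Estimand with the t-Ratio

**A reference distribution.** Let $G_\lambda$ be the distribution function of $T_\lambda=\zeta_1+\lambda\|\zeta\|^2$. At $\lambda=0$ it is standard normal. Otherwise, completing the square gives

$$
T_\lambda\sim\lambda\,\chi^2_k\!\Big(\frac1{4\lambda^2}\Big)-\frac1{4\lambda},
$$

where $\chi^2_k(\ell)$ is noncentral chi-squared with noncentrality $\ell$. Define the one- and two-sided p-values

$$
p_+=1-G_{\hat\lambda}(t),\qquad p_-=G_{\hat\lambda}(t),\qquad p=1-G_{\hat\lambda}(|t|)+G_{\hat\lambda}(-|t|).
$$

Let $q(\lambda)$ be the $1-\alpha$ quantile of $|T_\lambda|$. It is continuous and even, and $p\le\alpha$ if and only if $|t|\ge q(\hat\lambda)$.

With weak instruments, $\hat\lambda$ stays random in the limit and is not independent of $t$. Nevertheless, no correction for plugging it in is needed.

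**Theorem RD (Reference Distribution).** *Let $k\ge2$ and $\alpha<1/4$.*

1. *For all $(\mu,\eta,\varrho)$, $P_{\mu,\eta,\varrho}(p\le\alpha)\le\alpha$, and likewise for $p_+$ and $p_-$. This remains true if $t$ and $\hat\lambda$ are both multiplied by $(1-\mathrm{TLR}/\hat S)^{-1/2}$.*
2. *For every $(\mu,\eta)$, each of $p,p_+,p_-$ converges in law to the uniform distribution as $|\varrho|\to1$.*
3. *If $\tilde q$ is continuous and the rule $|t|>\tilde q(\hat\lambda)$ has size at most $\alpha$, then $\tilde q\ge q$ everywhere.*

*Proof.* See Appendix A.5.

**An overidentified tF interval.** Lemma CF gives $|\hat\lambda|\le(kF)^{-1/2}+|t|/(kF)$, which leads to a critical value depending on $F$ alone. Let $\bar q(\lambda)=\max_{0\le l\le\lambda}q(l)$ and $z=\Phi^{-1}(1-\alpha/2)$, and put

$$
C_k=\tfrac z2\big[z^4+2(k-3)z^2+(k-1)(k-3)\big].
$$

**Proposition TF (tF Interval).** *Let $\alpha\le0.1$. For $kF>\chi^2_{k,1-\alpha}$, the equation*

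$$
c=\bar q\Big(\frac1{\sqrt{kF}}+\frac c{kF}\Big)
$$

*has a unique positive solution $c^*(F)$. Set $c^*(F)=\infty$ otherwise.*

1. *The function $c^*$ is nonincreasing, and $\hat\beta\pm c^*(F)\,\mathrm{se}$ covers $\beta$ with probability at least $1-\alpha$.*
2. *As $F\to\infty$, $c^*(F)=z+C_k/(kF)+o(1/F)$.*
3. *Every nonincreasing $c$ with this coverage guarantee is infinite for $kF<\chi^2_{k,1-\alpha}$ and satisfies $\limsup_{F\to\infty}kF\,(c(F)-z)\ge C_k$.*

*Proof.* See Appendix A.6.

The interval is bounded exactly when the first-stage F-test rejects at level $\alpha$, in line with Dufour (1997). By part 3, neither this threshold nor the leading term of the excess width can be improved within the class.

**Uniform validity.** We now return to the sampling model and the feasible statistics in (3). The next result covers weak, strong and intermediate sequences and places no bound on $\beta$. It also accounts for estimation of $\Sigma_{ZZ}$, which matters at first order when instruments are strong and effects are heterogeneous.

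**Theorem UV (Uniform Validity).** *Let Assumptions IVX, IVW and MOM hold, and evaluate the statistics at the true $\beta$.*

1. *For $\alpha<1/4$, $\limsup_n\sup_{P\in\mathcal P}P(p\le\alpha)\le\alpha$, and likewise for $p_+$ and $p_-$.*
2. *For nonincreasing $c$, $\limsup_n\sup_{P\in\mathcal P}P(|t|>c(F))\le\sup_\mu\pi_c(\mu)$. In particular, the interval of Proposition TF is uniformly asymptotically valid.*
3. *Along any sequence with $n\|\gamma\|^2\to\infty$, we have $t\to_dN(0,1)$, $F\to_p\infty$ and $\hat\lambda\to_p0$. The last limit also holds at any hypothesized values for which $t=O_p(1)$.*

*Proof.* See Appendix A.7.

By part 3, both two-sided procedures have the local power of the robust Wald test under strong instruments.

## 5 On General Covariance and Several Regressors

When $\Sigma$ is unrestricted, heterogeneity can be absorbed into it.

**Theorem SH (Shear Equivalence).** *For every $\Sigma\succ0$ and every $(\delta,\gamma)$ with estimand $\beta$, there is an invertible linear transformation of the data whose law is $N((\beta\gamma,\gamma),\Sigma^*)$ for some $\Sigma^*\succ0$. When computed from the transformed data and $\Sigma^*$, the quantities $\hat\gamma$, $\Sigma_{\hat\gamma}$, $\hat\beta$, $\mathrm{se}$, $\hat S$ and the function $\beta_0\mapsto\mathrm{TLR}$ are unchanged.*

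*Consequently, over the class of all covariance matrices, any procedure based on these quantities has the same size under heterogeneous effects as under constant effects.*

*Proof.* See Appendix A.8.

This covers every first-stage diagnostic and needs no monotonicity. The cross-covariance block of $\Sigma^*$ need not be symmetric, a feature that also arises with clustered or serially correlated data.

The last result marks the limits of what the first stage can certify. In part 2, $t$ uses the delta-method standard error of one TSLS coefficient. Strength is then the smallest eigenvalue of the concentration matrix, as in Stock and Yogo (2005).

**Proposition CE (Counterexamples).**

1. *With one regressor, any $k\ge2$ and unrestricted $\Sigma$, there is a sequence of constant-effects null models with $F\to_p\infty$ and $\lim P(|t|>1.96)>0.12$.*
2. *Take two regressors, three instruments and Kronecker covariance. Along every constant-effects null sequence with diverging strength, $\limsup P(|t|>1.96)\le0.05$. There is a heterogeneous-effects null sequence with diverging strength and $\lim P(|t|>1.96)>0.08$.*

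*Proof.* See Appendix A.9.

## 6 Conclusion

With one endogenous regressor and a heterogeneity-robust standard error, treatment effect heterogeneity does not increase the size of F-monotone tests. This holds both within the Kronecker model and over all covariance matrices. In the Kronecker model, the t-ratio has the sharp reference distribution (2), which gives uniformly valid inference without a first step.

The results concern size and strong-instrument power, and the sampling theory holds $k$ fixed. We have not ranked the new test against the TLR or score tests in terms of power under weak instruments.

## A Proofs

### A.1 Proof of Lemma CF

The vector $\hat\delta-2\hat\beta\hat\gamma$ is the reflection of $\hat\delta$ in the hyperplane orthogonal to $\hat\gamma$. It has the same norm as $\hat\delta$ and the opposite inner product with $\hat\gamma$. Therefore

$$
R^2=\Omega_{11}\|\hat\gamma\|^2-2\Omega_{12}\hat\gamma'\hat\delta+\Omega_{22}\|\hat\delta\|^2=\det(\Omega)\,k\hat S .
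$$

Expanding shows that, for every $b$,

$$
R^2=\sigma^2(b)\|\hat\gamma\|^2-2(\Omega_{12}-b\Omega_{22})\hat\gamma'(\hat\delta-b\hat\gamma)+\Omega_{22}\|\hat\delta-b\hat\gamma\|^2 .
$$

At $b=\beta_0$ this reads $R^2=\Omega_{22}\sigma^2(\beta_0)r^2$. Since $\det\Omega=\Omega_{22}\sigma^2(\beta_0)(1-\varrho^2)$, part 1 follows.

At $b=\hat\beta$ it reads $R^2=\Omega_{22}\sigma^2(\hat\beta)(kF+J)$. Together with

$$
\Omega_{12}-\beta_0\Omega_{22}=(\Omega_{12}-\hat\beta\Omega_{22})+(\hat\beta-\beta_0)\Omega_{22},
$$

this gives part 2.

Under $\mathcal H_0$, the vectors $Ex$ and $Ey$ are orthogonal. A common rotation changes neither the covariance nor the statistics, which gives part 3. ∎

### A.2 Proof of Lemma CSE

With $\Delta=x'y/\|x\|^2$, we have $\sigma^2(\hat\beta)=\sigma^2(\beta_0)(1-2\varrho\Delta+\Delta^2)$. Hence

$$
t_c^2=kF\,\frac{\Delta^2}{1-2\varrho\Delta+\Delta^2}.
$$

Hold the noise fixed and let $\eta\to\infty$. Since $x_2\ne0$ almost surely, $|\Delta|\to\infty$ and $t_c^2\to kF$. If $c$ is finite somewhere, it is bounded for large $F$. Letting $\mu\to\infty$ afterwards sends the rejection probability to one. ∎

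### A.3 Proof of Theorem LF

We use three operations: changing the sign of the pair $(x_2,y_2)$, exchanging $x_2$ with $y_2$, and rotating $x$ and $y$ together. Each is linear and preserves $x'y$ and $\|x\|^2+\|y\|^2$. Each therefore preserves $t$, $\hat S$, the null cone and Mahalanobis distances, and hence TLR. Only the exchange can alter $F$.

Draw $(x,y)\sim P_{\mu,\eta,\varrho}$ and multiply $(x_2,y_2)$ by an independent fair sign. Let $\phi_\varrho$ be the centered bivariate normal density with unit variances and correlation $\varrho$. The pair now has density

$$
h(u,v)=\phi_\varrho(u,v)\exp\Big(-\frac{\eta^2}{2(1-\varrho^2)}\Big)\cosh\Big(\frac{\eta(v-\varrho u)}{1-\varrho^2}\Big).
$$

The function $h^*(u,v)=h(v,u)$ is the density of an equal mixture of normals with means $(\eta,0)$ and $(-\eta,0)$. The density $\phi_\varrho$ is symmetric in its arguments, and

$$
(v-\varrho u)^2-(u-\varrho v)^2=(1-\varrho^2)(v^2-u^2).
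$$

It follows that $h\ge h^*$ on $\{|v|>|u|\}$.

If $|y_2|>|x_2|$, exchange the two entries with probability $1-h^*(x_2,y_2)/h(x_2,y_2)$. Otherwise do nothing. This step never decreases $\|x\|^2$. On $\{|v|>|u|\}$ the resulting density is $h^*$. On $\{|v|<|u|\}$ it is

$$
h(u,v)+\big[h(v,u)-h^*(v,u)\big]=h(v,u)=h^*(u,v).
$$

The other pairs are untouched and independent of this one. The new data are therefore an equal mixture of two normal laws with the original covariance, with $Ey=0$ and $Ex=\mu e_1\pm\eta e_2$. Draw the mixture label from its conditional law given the new data, and rotate the corresponding mean onto $\mu^*e_1$. The result $(x^*,y^*)$ has law $P_{\mu^*,0,\varrho}$ and satisfies

$$
x'y=x^{*\prime}y^*,\qquad \|x\|^2+\|y\|^2=\|x^*\|^2+\|y^*\|^2,\qquad\|x\|\le\|x^*\|. \tag{4}
$$

This proves the theorem. ∎

**A representation.** Under $P_{\mu^*,0,\varrho}$, put $\zeta=y$ and $a=x-\varrho y$. Then $\zeta\sim N(0,I_k)$ is independent of $a\sim N(\mu^*e_1,(1-\varrho^2)I_k)$, and

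$$
x=a+\varrho\zeta,\qquad x'y=a'\zeta+\varrho\|\zeta\|^2,\qquad r^2=\|a\|^2+(1-\varrho^2)\|\zeta\|^2 . \tag{5}
$$

**Boundary parameters.** The construction also works at $\mu=0$. A coupling satisfying (4) exists at $|\varrho|=1$ as well, because the couplings are tight as $|\varrho|\to1$ and (4) defines a closed set. The upper bounds in A.4 and A.5 for $(t,\hat\lambda,F)$ use only (4), (5) and $a\ne0$ almost surely. They therefore hold for all $\mu,\eta\ge0$ and $|\varrho|\le1$, except when $\mu=\eta=0$ and $|\varrho|=1$ together.

### A.4 Proof of Proposition ES

The function $c$ is continuous, as a map into $[0,\infty]$, outside a countable set. Fatou's lemma, applied as $\mu\to\infty$ and as $\mu\to0$, gives

$$
\sup_\mu\pi_c(\mu)\ge P\big(|\zeta_1|\ge c(\infty)\big),\qquad
\sup_\mu\pi_c(\mu)\ge P\big(c(\|\zeta\|^2/k)<\infty\big). \tag{6}
$$

Ties have probability zero in the definition of $\pi_c$. Indeed, with $w=\mu e_1+\zeta$, we have $\zeta_1+\|\zeta\|^2/\mu=\|w\|^2/\mu-w_1$. Given $\|w\|$, this has no atoms because $k\ge2$.

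*Upper bound.* We bound $P(|t|\ge c(F))$. By Theorem LF we may take $\eta=0$, and by replacing $y$ with $-y$ we may take $\varrho\ge0$. If $\varrho>0$, then (5) gives

$$
|t|\le\Big|\frac{a'\zeta}{\|a\|}+\frac{\varrho}{\|a\|}\|\zeta\|^2\Big|,\qquad kF\le\|a/\varrho+\zeta\|^2 .
$$

Since $c$ is nonincreasing, the probability conditional on $a$ is at most $\pi_c(\|a\|/\varrho)$. If $\varrho=0$, then $|t|\le|a'\zeta|/\|a\|$, and the first inequality in (6) applies.

*Lower bound.* Take $\eta=0$ and let $\varrho\to1$ in (5), holding the standardized noise fixed. Then

$$
(t,kF)\to\big(\zeta_1+\|\zeta\|^2/\mu,\ \|\mu e_1+\zeta\|^2\big).
$$

By Fatou's lemma, the size is at least $\pi_c(\mu)$. ∎

### A.5 Proof of Theorem RD

**Lemma TM (Tail Monotonicity).** *For $s\ge0$, let $X_s=s\zeta_1+\|\zeta\|^2$.*

- *(a) If $v\ge k$, then $P(X_s>v)$ is nondecreasing in $s$.*
- *(b) If $v\le k-1$, then $P(X_s<v)$ is nondecreasing in $s$.*
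- *(c) For all $s$, both $P(X_s>k)$ and $P(X_s<k-1)$ exceed $1/4$.*

*Proof.* With $\ell=s^2/4$, we have $X_s\sim\chi^2_k(\ell)-\ell$. Let $f_k(w;\ell)$ be the density of $\chi_k^2(\ell)$. It is a Poisson$(\ell/2)$ mixture of central densities $f_{k+2j}(w)$. Differentiating the mixture gives $\partial_\ell P(\chi^2_k(\ell)>w)=f_{k+2}(w;\ell)$. Hence, for $\ell>0$ and $w=v+\ell>0$,

$$
\frac{d}{d\ell}P(X_s>v)=f_k(w;\ell)\,(\theta-1),\qquad \theta\equiv\frac{f_{k+2}(w;\ell)}{f_k(w;\ell)}. \tag{7}
$$

For $w\le0$ the probability equals one. We claim that

$$
\theta(k-1+\ell\theta)\le w\le\theta(k+\ell\theta). \tag{8}
$$

These are the bounds of Amos (1974), and we include a proof.

Let $N$ equal $2j$ with probability proportional to the $j$th term of the mixture, that is, to $(\ell w/4)^j/(j!\,\Gamma(k/2+j))$. Successive probabilities have ratio $\ell w/((2j+2)(k+2j))$. Also $f_{m+2}(w)=wf_m(w)/m$. Therefore

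$$
\theta=wE\frac1{k+N},\qquad EN=\ell\theta,\qquad E[N(k+N-2)]=\ell w .
$$

Jensen's inequality gives the right side of (8).

Next, $E u^N=M(u\sqrt{\ell w})/M(\sqrt{\ell w})$, where $M$ is the moment generating function of one coordinate of a uniform point on the unit sphere of $\mathbb R^k$. Since $M$ is log-convex, $E[N(N-1)]\ge(EN)^2$. Thus $\ell w\ge(\ell\theta)^2+(k-1)\ell\theta$, which is the left side of (8).

By (8), $w\ge k+\ell$ forces $\theta\ge1$, and $w\le k-1+\ell$ forces $\theta\le1$. With (7), this proves (a) and (b).

Both probabilities in (c) tend to $1/2$ as $s\to\infty$, so both are at most $1/2$ at $s=0$. At $s=0$ their sum is $1-P(k-1\le\chi_k^2\le k)$. The subtracted term is $e^{-1/2}-e^{-1}<1/4$ for $k=2$. For $k\ge3$ it is at most the maximum of the $\chi^2_3$ density, which is $(2\pi e)^{-1/2}<1/4$, because convolution cannot increase that maximum. Each probability therefore exceeds $1/4$ at $s=0$, and hence for all $s$. ∎

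*Part 1.* By Theorem LF we may take $\eta=0$ and use (5). We prove the claim for the pair $(x'y/\bar r,\ \varrho/\bar r)$, where $\bar r$ is any statistic with $\bar r\ge\|a\|$.

This covers $\bar r=r$. It also covers the rescaled version, for which $\bar r^2=r^2-(1-\varrho^2)k\,\mathrm{TLR}$. The reason is that the subspace $\{y=0\}$ lies in the null cone, so $k\,\mathrm{TLR}\le\|\zeta\|^2$.

If $\varrho=0$, the statistic is a standard normal variable multiplied by a factor in $(0,1]$, and the claim is immediate. Replacing $y$ with $-y$ changes the sign of $\varrho$, exchanges $p_+$ and $p_-$, and preserves $p$. So assume $\varrho>0$, and put

$$
v=x'y/\varrho,\qquad s_0=\|a\|/\varrho,\qquad s=\bar r/\varrho\ge s_0 .
$$

Given $a$, the variable $v$ has the law of $X_{s_0}$. Define

$$
H^+_s(v)=P(X_s>v),\qquad H^-_s(v)=P(X_s<v),\qquad H_s(v)=H_s^+(|v|)+H_s^-(-|v|).
$$

These are $p_+$, $p_-$ and $p$. With $s_0$ in place of $s$, each is exactly uniform given $a$. Lemma TM gives three implications:

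- If $H_s^+(v)\le\alpha$, then $v>k$ by (c), so $H^+_{s_0}(v)\le\alpha$ by (a).
- If $H_s^-(v)\le\alpha$, then $v<k-1$ by (c), so $H^-_{s_0}(v)\le\alpha$ by (b).
- If $H_s(v)\le\alpha$, then $|v|>k$ by (c), so $H_{s_0}(v)\le\alpha$ by (a) and (b).

Each rejection event is thus contained in an event of probability $\alpha$.

*Parts 2 and 3.* By Theorem LF and (5), as $\varrho\to\pm1$ we have $(t,\hat\lambda)\to_d(T_\lambda,\lambda)$ with $\lambda=\pm1/\mu^*$. Since $G_\lambda(t)$ is jointly continuous, part 2 follows.

Every $\lambda\ne0$ arises in this way. If $\tilde q(\lambda)<q(\lambda)$, the limiting rejection probability exceeds $\alpha$. Continuity covers $\lambda=0$. ∎

### A.6 Proof of Proposition TF

*Existence and part 1.* The ratio $q(\lambda)/\lambda$ is the $1-\alpha$ quantile of $|X_{1/\lambda}|$. By Lemma TM it exceeds $k$ and is nonincreasing in $\lambda>0$. Its limit at infinity is $\chi^2_{k,1-\alpha}$. The ratio

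$$
\bar q(\lambda)/\lambda=\max_{0\le u\le1}q(u\lambda)/\lambda
$$

is then also nonincreasing, with the same limit. Writing $f=\sqrt{kF}$ and $\lambda=1/f+c/f^2$, the function

$$
c\mapsto\frac{\bar q(\lambda)}{c}=\frac{\bar q(\lambda)}{\lambda}\Big(\frac1{fc}+\frac1{f^2}\Big)
$$

decreases strictly and continuously from $\infty$ to $\chi^2_{k,1-\alpha}/f^2$. This gives existence and uniqueness. Since $\bar q$ is nondecreasing, $c^*$ is nonincreasing.

If $|t|>c^*(F)$, then Lemma CF gives

$$
|t|>\bar q(1/f+|t|/f^2)\ge q(\hat\lambda).
$$

By Theorem RD, this has null probability at most $\alpha$.

*Part 2.* Let $B=\sum_{j\ge2}\zeta_j^2$ and $w=c^2+B$, for $c$ near $z$. As $\lambda\downarrow0$, discard the event that $B>\lambda^{-1/4}$ or $|\zeta_1|>\lambda^{-1/8}$, which has probability $o(\lambda^2)$. On the remaining range, $u\mapsto u+\lambda(u^2+B)$ is increasing. It equals $\pm c$ at

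$$
u_\pm=\pm c-\lambda w\pm2\lambda^2cw+O\big(\lambda^3(1+w^2)\big).
$$

Expand $1-\Phi(u_+)+\Phi(u_-)$ to second order and integrate over $B$. Uniformly for $c$ near $z$,

$$
P(|T_\lambda|>c)=2\Phi(-c)+\lambda^2c\,\phi(c)\,E[w^2-4w]+o(\lambda^2). \tag{9}
$$

At $c=z$ we have $\tfrac z2E[w^2-4w]=C_k$, which is positive for $k\ge2$ and $\alpha\le0.1$. Hence both $q(\lambda)$ and $\bar q(\lambda)$ equal $z+C_k\lambda^2+o(\lambda^2)$. Since $c^*$ is bounded for large $F$, the argument of $\bar q$ in its defining equation is $(1+o(1))/f$. Part 2 follows.

*Part 3.* By Proposition ES, coverage requires $\sup_\mu\pi_c(\mu)\le\alpha$. The second inequality in (6) gives the first claim.

Suppose the second claim fails. Then $c(F)\le z+C'/(kF)$ for all large $F$, for some $0<C'<C_k$. Pick $C''\in(C',C_k)$. As $\mu\to\infty$, we have $\|\mu e_1+\zeta\|^2\ge\mu^2C'/C''$ outside an event of probability $o(\mu^{-2})$. By (9),

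$$
\pi_c(\mu)\ge P\big(|T_{1/\mu}|>z+C''\mu^{-2}\big)-o(\mu^{-2})=\alpha+2\phi(z)(C_k-C'')\mu^{-2}+o(\mu^{-2}).
$$

This exceeds $\alpha$ for large $\mu$, a contradiction. ∎

### A.7 Proof of Theorem UV

Take any sequence $P_n\in\mathcal P$, with coefficients $(\delta_n,\gamma_n)$ and estimands $\beta_n$. It suffices to prove the bounds along a subsequence of each subsequence. We may therefore assume that $\bar\gamma\equiv\sqrt n\gamma_n$ either diverges in norm or converges. Assumption MOM supplies the triangular-array laws of large numbers and central limit theorems used below. It also gives $\hat\Sigma_{ZZ}=I_k+O_p(n^{-1/2})$.

**Strong instruments: $\|\bar\gamma\|\to\infty$.** Put

$$
s=\sqrt{1+\beta_n^2},\qquad \varepsilon_i=\frac{Y_i-\beta_nD_i}{s},\qquad\bar m=\frac{\sqrt n(\delta_n-\beta_n\gamma_n)}s,\qquad L^2=\|\bar\gamma\|^2+\|\bar m\|^2,
$$

and let $\psi_i=(Z_i'\bar\gamma)\varepsilon_i+(Z_i'\bar m)V_i$. Since $\bar\gamma'\bar m=0$, we have $E\psi_i=0$ and

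$$
E\psi_i^2\ge E\operatorname{Var}(\psi_i\mid Z_i)\ge C^{-1}\big(\|\bar\gamma/s\|^2+\|\bar m-\beta_n\bar\gamma/s\|^2\big)=L^2/C .
$$

Also, $\psi_i/L$ has a uniformly bounded moment of order $2+\epsilon/2$.

We have $\sqrt n\hat\gamma=\bar\gamma+n^{-1/2}\sum_iZ_iV_i+o_p(1)$ and $n^{-1/2}\sum_iZ_i\varepsilon_i=\bar m+O_p(1)$. Taking their inner product gives

$$
\frac{t\hat R}s=n^{-1/2}\sum_i\psi_i+o_p(L).
$$

In particular $(\hat\beta-\beta_n)/s=O_p(L/\|\bar\gamma\|^2)$. It follows that

$$
\sqrt n\,\hat\gamma\,(\hat\beta-\beta_n)/s=o_p(L),\qquad\sqrt n(\hat\delta-\hat\beta\hat\gamma)/s=\bar m+o_p(L).
$$

Multiply the $i$th bracket in the definition of $\hat R^2$ by $\sqrt n/s$. The result differs from $\psi_i$ by at most $o_p(L)\|(Y_i,D_i,Z_i')\|^2$, with a factor common to all $i$. Hence $\hat R^2/s^2=E\psi_i^2+o_p(L^2)$.

Thus $t\to_dN(0,1)$, $\hat\lambda=O_p(1/L)$ and $F\to_p\infty$. Changing $\beta_0$ changes $\hat\lambda$ by $1/(kF)$ times the change in $t$, which proves part 3. The p-values are asymptotically uniform, and the bound in part 2 follows from (6).

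**Weak instruments: $\bar\gamma$ converges.** Let $(Y_i^\circ,D_i^\circ)$ be the outcome and treatment generated by $Z_i^\circ$. By IVX, this pair has the law of $(Y_i,D_i)$ and is independent of $Z_i$. By IVW and tightness of $\beta_i$, the two pairs differ by $o_p(1)$. Products of up to four of these variables are uniformly integrable. Along a subsequence, therefore,

$$
\delta_n\to0,\qquad E\big[(Y_i,D_i)'(Y_i,D_i)\otimes Z_iZ_i'\big]\to\Omega\otimes I_k,\qquad\hat\Omega\to_p\Omega,
$$

with $\Omega\succ0$ by MOM. Put $\tilde\delta=\sqrt n\hat\Sigma_{ZZ}^{1/2}\hat\delta$ and $\tilde\gamma=\sqrt n\hat\Sigma_{ZZ}^{1/2}\hat\gamma$. Since $\delta_n,\gamma_n\to0$,

$$
(\tilde\delta,\tilde\gamma)-\sqrt n(\delta_n,\gamma_n)\to_dN(0,\Omega\otimes I_k).
$$

The $i$th bracket in $\hat R^2$ equals

$$
(Z_i'\hat\gamma)Y_i+Z_i'(\hat\delta-2\hat\beta\hat\gamma)D_i-(Z_i'\hat\gamma)\,Z_i'(\hat\delta-\hat\beta\hat\gamma).
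$$

Let $R^2$ be the Kronecker formula evaluated at $(\tilde\delta,\tilde\gamma)$. The first two terms together have sum of squares $(1+o_p(1))R^2$. The third has sum of squares $O_p(\|\hat\gamma\|^2\|\tilde\delta\|^2)=o_p(R^2)$. Hence $\hat R/R\to_p1$.

Form $(x_n,y_n,r_n)$ from $(\tilde\delta,\tilde\gamma)$, $\Omega$ and $\beta_n$. Let $(\bar x_n,\bar y_n)$ be the corresponding standardized values of $\sqrt n(\delta_n,\gamma_n)$, so that $\bar x_n'\bar y_n=0$. Pass to a subsequence with $\varrho(\beta_n)\to\varrho\in[-1,1]$. The centered pair $(x_n-\bar x_n,y_n-\bar y_n)$ converges in law to the canonical noise with correlation $\varrho$. By Lemma CF and the bound $\sigma^2(b)\ge(1+b^2)/C$,

$$
t=(1+o_p(1))\frac{x_n'y_n}{r_n},\qquad\hat\lambda=\frac{\varrho+o_p(1)}{r_n},\qquad kF=(1+o_p(1))\|x_n\|^2 .
$$

Along a further subsequence, one of three cases holds.

*Case 1: $\|\bar y_n\|\to\infty$.* Then $t=x_n'\bar y_n/\|\bar y_n\|+o_p(1)\to_dN(0,1)$ and $\hat\lambda\to_p0$. The p-values are asymptotically uniform. Since $c(F)\ge c(\infty)$, the first inequality in (6) gives part 2.

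*Case 2: $(\bar x_n,\bar y_n)$ converges, and either its limit is nonzero or $|\varrho|<1$.* The limiting $r$ is positive almost surely. So $(t,\hat\lambda,F)$ converges in law to its Gaussian counterpart, possibly at a boundary parameter covered by A.3. The p-values are continuous in $(t,\hat\lambda)$, and $c$ is almost surely continuous at the limiting $F$. The portmanteau theorem and the bounds on $P(p\le\alpha)$, $P(p_\pm\le\alpha)$ and $P(|t|\ge c(F))$ in A.4 and A.5 give both claims.

*Case 3: $(\bar x_n,\bar y_n)\to0$ and $|\varrho|=1$.* Then $r_n\to_p0$ and $|\hat\lambda|\to_p\infty$. Both $t/\hat\lambda$ and $kF$ converge in law to $\chi^2_k$. The p-values are tail probabilities of $X_{1/|\hat\lambda|}$ evaluated at $t/\hat\lambda$, so they are asymptotically uniform. Also

$$
\limsup_nP(|t|>c(F))\le P\big(c(\|\zeta\|^2/k)<\infty\big),
$$

and the second inequality in (6) gives part 2.

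Finally, $\sup_\mu\pi_{c^*}(\mu)\le\alpha$ by Propositions ES and TF. ∎

### A.8 Proof of Theorem SH

Let $m=\delta-\beta\gamma$, so that $m'\gamma=0$. Define

$$
A=\frac{m\gamma'-\gamma m'}{\|\gamma\|^2},\qquad \mathcal T(d,g)=(d-Ag,\ g).
$$

The matrix $A$ is skew-symmetric and $A\gamma=m$. The transformed data therefore have mean $(\beta\gamma,\gamma)$ and covariance $\Sigma^*=\mathcal T\Sigma\mathcal T'$. The first stage and its variance are unchanged.

Since $g'Ag=0$ for all $g$, the map $b(d,g)=g'd/\|g\|^2$ satisfies $b\circ\mathcal T=b$. Hence $\hat\beta$ is unchanged. Differentiating at a point $\tau$ gives $\mathcal T'\nabla b(\mathcal T\tau)=\nabla b(\tau)$, so

$$
\nabla b(\mathcal T\tau)'\,\Sigma^*\,\nabla b(\mathcal T\tau)=\nabla b(\tau)'\,\Sigma\,\nabla b(\tau).
$$

The standard error is thus unchanged. Finally, $\mathcal T$ maps each null cone onto itself and is an isometry between the two Mahalanobis metrics. It therefore preserves $\hat S$ and TLR. ∎

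### A.9 Proof of Proposition CE

*Part 1.* Let $\gamma=\mu e_1+2e_2$ and $\delta=-(4/\mu)e_1+2e_2$, so that $\beta=0$. With $v,w$ independent $N(0,I_k)$, set

$$
\hat\gamma=\gamma+v,\qquad\hat\delta=\delta+v_2e_2+\mu^{-2}w .
$$

The covariance is positive definite. Write $X=\hat\gamma_2\sim N(2,1)$. As $\mu\to\infty$, almost surely $F\to\infty$, $\hat\gamma'\hat\delta\to X^2-4$, and

$$
R^2=\mu^{-4}\|\hat\gamma\|^2+\|Xe_2+\hat\delta-2\hat\beta\hat\gamma\|^2\to4X^2 .
$$

Thus $t\to(X^2-4)/(2|X|)$. This is below $-1.96$ when $|X|\le0.84$, an event of probability $\Phi(-1.16)-\Phi(-2.84)>0.12$. Theorem SH converts the sequence to one with constant effects.

*Part 2, constant effects.* Let $\hat\Gamma$ be the estimated $3\times2$ first-stage matrix. For a contrast $l'\hat\beta$, put $g=(\hat\Gamma'\hat\Gamma)^{-1}l$. Its differential is

$$
(\hat\Gamma g)'(d\hat\delta-d\hat\Gamma\,\hat\beta)+(\hat\delta-\hat\Gamma\hat\beta)'d\hat\Gamma\,g .
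$$

Since $\hat\Gamma g$ is orthogonal to $\hat\delta-\hat\Gamma\hat\beta$, the cross term in the delta-method variance vanishes under Kronecker covariance. The first term gives the conventional variance. Hence $|t|\le|t_c|$.

Normalize the first-stage error covariance to $I_2$ and the structural error variance to one, which only changes $l$. Under constant effects, $u=\hat\delta-\hat\Gamma\beta\sim N(0,I_3)$. Write $\Gamma=O\Lambda$, where $O'O=I_2$ and $\Lambda$ is positive definite.

If strength diverges, then $\Lambda^{-1}\to0$ and $\hat\Gamma\Lambda^{-1}=O+o_p(1)$. So $\Lambda(\hat\beta-\beta)=O'u+o_p(1)$, and the estimated structural variance tends to one. It follows that $t_c\to_dN(0,1)$ for every sequence of contrasts, which gives the first claim.

*Part 2, heterogeneous effects.* Let the reduced form and the two first stages be independent, with respective laws

$$
N(e_2,\epsilon^2I_3),\qquad N(e_1,\epsilon^2I_3),\qquad N\big((2,2,\mu)',I_3\big).
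$$

Call the last vector $x$. As $\epsilon\to0$, strength tends to $\mu^2+4$. The first TSLS coefficient tends to $-x_1x_2/(x_2^2+x_3^2)$, and its standard error tends to the norm of the gradient of this function. The estimand is $-4/(4+\mu^2)$. Letting $\mu\to\infty$ afterwards gives

$$
t\to\frac{4-x_1x_2}{\sqrt{x_1^2+x_2^2}} .
$$

Since $1.96\sqrt{x_1^2+x_2^2}\le(1.96^2+x_1^2+x_2^2)/2$, the limit exceeds $1.96$ whenever $(x_1+x_2)^2<8-1.96^2$. As $x_1+x_2\sim N(4,2)$, this event has probability at least $\Phi(-1.39)-\Phi(-4.2)>0.08$. A diagonal sequence in $(\epsilon,\mu)$ completes the proof. ∎
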